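\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\LL}{{\cal L}}

\title{On small prime power divisors of every central binomial coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every $r\geq 1$ and every sufficiently large $n$, the central binomial coefficient $\binom{2n}{n}$ is divisible by $p^r$ for almost all primes $p$ of size $\exp((\log\log n)^{0.99})$. It follows that the reciprocals of the primes $p\leq n$ not dividing $\binom{2n}{n}$ sum to at most $0.99\log\log\log n+O(1)$. We also show that some prime always divides $\binom{2n}{n}$ with multiplicity $\gg(\log n/\log\log n)^{1/3}$, improving the exponent $1/4$ of Erd\H os and Kolesnik. These are steps towards the conjecture that a fixed finite set of odd primes contains a divisor of every large central binomial coefficient. They do not prove that conjecture.
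\end{abstract}

\section{Introduction}

R. L. Graham asked whether $\binom{2n}{n}$ is coprime to $3\cdot5\cdot7$ for infinitely many $n$. He expected that it is, and that only finitely many $n$ survive once the prime $11$ is added. Both questions are about digits. For an integer $m\geq2$ put
$$
C_n(m)\ :=\ \#\{a\geq1\ :\ \{n/m^a\}\geq 1/2\},
$$
which counts the carries in the addition $n+n$ in base $m$. Write $\nu_p$ for the $p$-adic valuation.
\bigskip

\noindent{\bf Kummer's Theorem:}\ For every prime $p$ we have $\nu_p\big(\binom{2n}{n}\big)=C_n(p)$.
\bigskip

If digits in different bases behave independently, as in Pomerance's heuristic \cite{pomerance}, then the quantity
$$
\kappa\ =\ \sum_{j=1}^r\frac{\log\big(2p_j/(p_j+1)\big)}{\log p_j}
$$
decides the matter for any distinct odd primes $p_1,\dots,p_r$. There should be infinitely many $n$ with $\binom{2n}{n}$ coprime to $p_1\cdots p_r$ when $\kappa<1$, and finitely many when $\kappa>1$.

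Erd\H os, Graham, Ruzsa and Straus \cite{egrs} proved the first half of this prediction for $r=2$. For any number of large primes, Croot, Mousavi and Schmidt \cite{cms}, and then Bloom and Croot \cite{bloomcroot}, found infinitely many $n$ for which all the multiplicities are low.

This paper is about the second half. The difficulty there is that one needs a statement about {\it every} $n$. Slicing theorems, such as that of Corso and Shmerkin \cite{corso}, show that the relevant intersection of Cantor sets has dimension zero when $\kappa>1$, but they do not exclude any particular integer. The classical results valid for every large $n$ come from exponential sums. S\'ark\"ozy \cite{sarkozy} showed that $\binom{2n}{n}$ is not squarefree for large $n$, Granville and Ramar\'e \cite{granville} extended this to all $n>4$, and Sander \cite{sander} and Erd\H os and Kolesnik \cite{kolesnik} obtained higher powers. These arguments use large primes, typically of size about $n^{1/r}$ for an $r$th power, whereas the prediction concerns bounded primes. Our main theorem reaches primes smaller than any fixed power of $\log n$.

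\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $n$ be sufficiently large, and let $P$ be an integer with
$$
\exp\big((\log\log n)^{0.99}\big)\ \leq\ P\ \leq\ \exp\big((\log n)^{0.9}\big).
$$
Then all but at most $P\exp(-c(\log P)^{1/10})$ of the primes $p\in(P,2P]$ satisfy
$$
\nu_p\left(\binom{2n}{n}\right)\ >\ \frac{(\log P)^{1/10}}{10}.
$$
\end{theorem}

In particular, for each $r$, every large central binomial coefficient is divisible by the $r$th power of an odd prime $p\leq3\exp((\log\log n)^{0.99})$.

In \cite{egrs} it is asked whether the sum of $1/p$, over the primes $p\leq n$ not dividing $\binom{2n}{n}$, is bounded. We show that only very small primes could make it unbounded.

\begin{theorem}\label{reciprocal}
For large $n$, the primes $p\nmid\binom{2n}{n}$ with $\exp((\log\log n)^{0.99})<p\leq n$ have reciprocal sum $O(1)$. Consequently
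$$
\sum_{p\leq n,\ p\,\nmid\,\binom{2n}{n}}\frac1p\ \leq\ 0.99\log\log\log n+O(1).
$$
\end{theorem}

The largest multiplicity of a prime in $\binom{2n}{n}$ is expected to be $\gg\log n$. The best lower bound we know of is $(\log n)^{1/4-o(1)}$, from \cite{kolesnik}. The easier half of our argument, which is a direct application of Vinogradov's method, improves this.

\begin{theorem}\label{highest}
For every large $n$ there is a prime $p$ with
$$
\nu_p\left(\binom{2n}{n}\right)\ \gg\ \left(\frac{\log n}{\log\log n}\right)^{1/3}.
$$
\end{theorem}

We stress that neither of Graham's two expectations is settled here.

As in \cite{cms}, the basic object is the number $m^{\{\log n/\log m\}}$, which encodes the leading digits of $n$ in base $m$. In that paper the bases are fixed and the integer varies. Here $n$ is fixed and the base varies. When $m$ is well below $\log n$, the length of the expansion changes from each base to the next, so the leading digits are not given by a smooth function of $m$. We restore smoothness by moving $m$ along arithmetic progressions on which that length is a polynomial. Passing to progressions on which a polynomial phase hardly moves is a familiar device in additive combinatorics; see Gowers \cite{gowers}. The usual construction treats one coefficient at a time and loses too much for our range, so we replace it by an averaging argument.

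\section{Proof of the Main Theorems}

Throughout, $t=\log n$ is large, $P$ is an integer, and $e(x)=e^{2\pi ix}$. All implied constants are absolute. For the most part we will not use the primality of the base. Instead, we show that the integers $m$ for which $C_n(m)$ is small are much rarer than the primes.

The first of the two results we need covers small bases.

\begin{theorem}\label{small}
Suppose that $\exp((\log t)^{0.99})\leq P\leq t^2$, and let $D=\lceil(\log P)^{1/10}\rceil$. Then
$$
\#\{m\in(P,2P]\ :\ C_n(m)\leq D/10\}\ \ll\ P\,(15/16)^{D/10}.
$$
\end{theorem}

The second covers large bases. Suppose that $D\geq10$ is an integer and $t^2\leq P\leq n^{1/(8D)}$. Put $N=\lfloor P(\log P)/t\rfloor$, so that $P^{1/2}\leq N\leq P$. Cover $(P,2P]$ by disjoint {\it blocks} $I=(M,M+N]$, with integers $P\leq M<2P$. Their total length is at most $2P$. On such a block define
$$
a=\left\lfloor\frac{t}{\log M}\right\rfloor,\qquad x_j(m)=\frac{n}{m^{a-j}}\quad(D<j\leq2D).
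$$
The exponents $a-j$ are distinct positive integers.

\begin{theorem}\label{large}
There is an absolute constant $0<c_0\leq1/4$ such that, for every block $I$, every non-zero vector $(h_j)\in\{-2,\dots,2\}^D$, and every integer $1\leq v\leq P^{1/4}$,
$$
\sum_{m\in I,\ v\mid m}e\Big(\sum_jh_jx_j(m)\Big)\ \ll\ \frac Nv\,P^{-c_0/D^2}.
$$
\end{theorem}

To pass from exponential sums to carries we use
$$
w(x)\ =\ \tfrac12(1+\sin2\pi x)(2-\sin2\pi x)\ =\ \tfrac34+\tfrac12\sin2\pi x+\tfrac14\cos4\pi x .
$$
This function is non-negative, and it is at least $1$ on $[0,1/2]$. Its mean is $3/4$, and the absolute values of its Fourier coefficients sum to $3/2$.

\begin{lemma}\label{carries}
Let $y_1,\dots,y_D$ be real random variables, and let $1\leq k\leq D/10$ be an integer. Suppose that $|{\mathbb E}\,e(\sum h_jy_j)|\leq2^{-k}$ for every non-zero $(h_j)\in\{-2,\dots,2\}^D$. Then the probability that at most $D/10$ of the $\{y_j\}$ are $\geq1/2$ is at most $2(15/16)^k$.
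\end{lemma}

\noindent{\bf Proof.} Let $W$ be the average of $\prod_{j\in S}w(y_j)$ over all sets $S$ of $k$ indices. Expanding in Fourier series gives
$$
{\mathbb E}\,W\ \leq\ (3/4)^k+(3/2)^k2^{-k}\ =\ 2(3/4)^k.
$$
On the event in question, at least $9D/10$ indices have $w(y_j)\geq1$, and so $W\geq(9/10-k/D)^k\geq(4/5)^k$. Now apply Markov's inequality. \hfill$\blacksquare$
\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} If $P\leq t^2$, use Theorem \ref{small}. Otherwise take $D=\lceil(\log P)^{1/10}\rceil$ and $k=\lfloor D/10\rfloor$. Since $\log P\leq t^{0.9}$, we have $P\leq n^{1/(8D)}$. Also $P^{-c_0/D^2}=o(2^{-k})$. By Theorem \ref{large} with $v=1$, Lemma \ref{carries} applies on each block. Hence at most $4P(15/16)^k$ integers $m\in(P,2P]$ have $C_n(m)\leq D/10$. \hfill$\blacksquare$
\bigskip

\noindent{\bf Proof of Theorem \ref{reciprocal}.} Let $P$ run through the powers of $2$. By Theorem \ref{main}, the intervals $(P,2P]$ with $\exp((\log t)^{0.99})\leq P\leq\exp(t^{0.9})$ contribute $O(1)$ in total. So do the primes in $(n^{1/80},n]$, and so does any single dyadic interval.

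It remains to treat $\exp(t^{0.9})<P\leq n^{1/80}$. Take $D=\lfloor t/(8\log P)\rfloor$, so that $10\leq D\leq t^{0.1}$, and put $z=P^{c_0/(4D^2)}$. Let $(\xi_v)_{v\leq z}$ be Selberg's sieve weights, for which $\xi_1=1$, $|\xi_v|\leq1$, and $\sum\xi_v\xi_{v'}/[v,v']\leq1/\log z$. The number of primes in a block $I$ that do not divide $\binom{2n}{n}$ is at most
$$
\sum_{m\in I}\Big(\sum_{v\mid m}\xi_v\Big)^2\prod_jw(x_j(m))\ \ll\ \Big(\frac34\Big)^D\frac{N}{\log z}+\Big(\frac32\Big)^Dz^2NP^{-c_0/D^2},
$$
by Theorem \ref{large}. The last term is $O(N/t^2)$, because $(\log P)/D^2\geq t^{0.7}$. So $(P,2P]$ contributes
$$
\ll\ \frac{D^2(3/4)^D}{\log P}+\frac1{t^2}
$$
to the reciprocal sum. There are $O(t)$ values of $P$, and those giving any one value of $D$ have $\sum1/\log P\ll1$. The total is therefore bounded. The second assertion follows from Mertens' theorem. \hfill$\blacksquare$
\bigskip

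\noindent{\bf Proof of Theorem \ref{highest}.} Take
$$
D=\lfloor c_1(t/\log t)^{1/3}\rfloor,\qquad P=\lfloor n^{1/(8D)}\rfloor,\qquad k=\lceil40\log t\rceil.
$$
If $c_1>0$ is a small enough constant, then $P^{-c_0/D^2}=o(2^{-k})$. By Theorem \ref{large} and Lemma \ref{carries}, only $O(P/t^2)$ integers $m\in(P,2P]$ have $C_n(m)\leq D/10$. This interval contains $\gg P/t$ primes, so one of them has $C_n(p)>D/10$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{small}}

\subsection{The idea}

Let $g(x)=t/\log x$, so that $n=m^{g(m)}$ for every base $m$. Suppose that $q$ is an integer for which the non-constant Taylor coefficients of $s\mapsto g(m+qs)$ are all very close to integers. Then $g(m+qs)=A(s)+u(s)$, where $A\in{\mathbb Z}[s]$ and $u$ is bounded and slowly varying. It follows that
\begin{equation}\label{identity}
\frac{n}{(m+qs)^{A(s)-j}}\ =\ (m+qs)^{j+u(s)}.
\end{equation}
The right-hand side is a smooth function of $s$ of size about $m^j$, however large $n$ may be. Vinogradov's method can handle such a function. So we have two tasks: to show that these progressions cover $(P,2P]$ evenly, and to show that (\ref{identity}) is equidistributed modulo $1$ on each of them.

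\subsection{Parameters}

Put $\LL=\log P$ and $\lambda=\LL^{1/90}$, and write $t=P^\tau$. The hypothesis of Theorem \ref{small} gives $1/2\leq\tau\leq\lambda$. Note that $D=\lceil\lambda^9\rceil$. Define
$$
d=\lceil2\tau\rceil,\qquad Q=P^{1-(\tau-1/10)/d},\qquad H=\lfloor P^{1/\lambda^7}\rfloor .
$$
Then $1\leq d\leq3\lambda$, $\log H\sim\lambda^{83}$, and
\begin{equation}\label{Q}
P^{1/2}\leq Q\leq P^{4/5},\qquad t(Q/P)^d=P^{1/10}.
\end{equation}
Below, $o(1)$ tends to zero as $P\to\infty$, uniformly in everything else.

Write $g_l=g^{(l)}/l!$. From $1/\log x=\int_0^\infty x^{-y}\,dy$ we get, for $l\geq1$,
$$
|g_l(x)|\ =\ \frac{t}{lx^l}\int_0^\infty y\prod_{i=1}^{l-1}\Big(1+\frac yi\Big)\,x^{-y}\,dy .
$$
The product lies between $1$ and $(el)^y$. Hence, for $P/2\leq x\leq3P$,
\begin{equation}\label{size}
|g_l(x)|\ =\ tP^{-l+o(1)}\qquad(1\leq l\leq\LL^{1/2}).
\end{equation}
For the same $x$, Cauchy's estimate on a disc of radius $x/2$ gives
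\begin{equation}\label{cauchy}
|g_l(x)|\ \leq\ t(4/P)^l\qquad(l\geq1).
\end{equation}

Finally, let
$$
\gamma(m,q)\ =\ \big(g_1(m)q,\ g_2(m)q^2,\ \dots,\ g_d(m)q^d\big)\ \in\ {\mathbb R}^d/{\mathbb Z}^d,
$$
and consider the boxes
$$
B=\prod_{l=1}^d\,[-H^{-3l},H^{-3l}],\qquad B'=(1+1/d)B.
$$
If $V$ is the volume of $B$, then $B'$ has volume at most $3V$, and
\begin{equation}\label{volume}
V\ \geq\ H^{-3d^2}\ \geq\ \exp(-27\lambda^{85}).
\end{equation}

\subsection{Two propositions}

\begin{proposition}\label{cover}
There are numbers $\Delta(m)\geq0$, for $P<m\leq2P$, with
$$
\sum_m\Delta(m)\ \leq\ P\exp(-\lambda^{85.5}),
$$
such that the following holds for each $m$ and each of the boxes $B$ and $B'$. The proportion of integers $1\leq q\leq Q$ for which $\gamma(m,q)$ lies in the box differs from its volume by at most $\Delta(m)$.
\end{proposition}

Call an integer $m$ {\it bad} if $C_n(m)\leq D/10$, and put $\theta=2(15/16)^{\lfloor D/10\rfloor}$.

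\begin{proposition}\label{progression}
Let $1\leq q\leq Q$, and let ${\cal P}$ be an arithmetic progression of $H$ integers with common difference $q$. Suppose that $\gamma(m_0,q)\in B$ for some $m_0\in{\cal P}\cap(P,2P]$. Then $\gamma(m,q)\in B'$ for every $m\in{\cal P}$, and at most $\theta H$ elements of ${\cal P}$ are bad.
\end{proposition}

\subsection{Completion of the proof of Theorem \ref{small}}

Let ${\cal A}$ be the set of bad integers in $(P,2P]$. For each $q\leq Q$, partition ${\mathbb Z}$ into progressions of length $H$ and difference $q$. Apply Proposition \ref{progression} to those which satisfy its hypothesis. They all lie in $(P-QH,2P+QH]$, so
$$
\#\{m\in{\cal A}:\gamma(m,q)\in B\}\ \leq\ \theta\Big(\#\{m\in(P,2P]:\gamma(m,q)\in B'\}+2QH\Big).
$$
Averaging over $q$ with Proposition \ref{cover}, we obtain
$$
V|{\cal A}|-\sum_m\Delta(m)\ \leq\ \theta\Big(3VP+\sum_m\Delta(m)+2QH\Big).
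$$
By (\ref{Q}) and (\ref{volume}) we have $\sum\Delta(m)\leq\theta VP$ and $QH\leq VP$. Thus $|{\cal A}|\leq7\theta P$, which proves the theorem.

\subsection{A derivative test}

Both propositions rest on a crude form of the Vinogradov--Korobov estimate. It needs information about only one Taylor coefficient, and it is uniform in the degree. The proof follows the standard bilinear argument in \cite[Chapter VI]{karatsuba}.

Let $J_{s,k}(Z)$ count the solutions of $\sum_{i\leq s}x_i^l=\sum_{i\leq s}y_i^l$, for $1\leq l\leq k$, in integers from $[1,Z]$. We use Vinogradov's mean value theorem in the explicit form proved in that chapter: if $s=kb$ with $b$ a positive integer, then
\begin{equation}\label{vmvt}
J_{s,k}(Z)\ \leq\ s^{6s}(2k)^{4(k+1)s}\,Z^{2s-\frac12k(k+1)(1-(1-1/k)^b)}.
\end{equation}

\begin{lemma}\label{test}
Let $k$ and $Z$ be integers with $2\leq k\leq\LL^{1/2}$ and $\LL^4\leq R\leq Z\leq P$. Let $I$ be a set of at least $RZ^2$ consecutive integers, and let $f$ be a real function. Suppose that for each $x\in I$ there are real numbers $\alpha_0,\dots,\alpha_k$ such that
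\begin{itemize}
\item[(i)] $|f(x+z)-\sum_{l\leq k}\alpha_lz^l|\leq1/R$ for all integers $1\leq z\leq Z^2$;
\item[(ii)] $RZ^{-2l}\leq|\alpha_l|\leq1/R$ for some $1\leq l\leq k$.
\end{itemize}
Then
$$
\sum_{x\in I}e(f(x))\ \ll\ |I|\exp\Big(-\frac{\log R}{72k^4(\log\LL)^2}\Big).
$$
\end{lemma}

\noindent{\bf Proof.} Replace $x$ by $x+yz$, average over $1\leq y,z\leq Z$, and use (i). The error is $O(|I|/R)$. So it is enough to bound, for each $x$, the sum
$$
W\ =\ \sum_{y,z\leq Z}e\Big(\sum_{l=1}^k\alpha_ly^lz^l\Big).
$$
Take $b=\lceil2k\log\LL\rceil$ and $s=kb\leq3k^2\log\LL$. Write $J=J_{s,k}(Z)$ and $A_l=sZ^l$. Let $J(\mu)$ count the solutions of $\sum x_i^l-\sum y_i^l=\mu_l$, for $1\leq l\leq k$. Then $J(\mu)\leq J$, $\sum_\mu J(\mu)=Z^{2s}$, and $J(\mu)=0$ unless $|\mu_l|<A_l$ for all $l$.

Put $T(\mu)=\sum_{y\leq Z}e(\sum_l\alpha_l\mu_ly^l)$. H\"older's inequality gives
$$
|W|^{2s}\ \leq\ Z^{2s-1}\sum_\mu J(\mu)|T(\mu)|.
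$$
Applying it again, and then expanding $|T(\mu)|^{2s}$ and summing over the box $|\mu_l|<A_l$, we find that
$$
|W|^{4s^2}\ \leq\ Z^{8s^2-4s}J\sum_\mu|T(\mu)|^{2s}\ \leq\ Z^{8s^2-4s}J^2\prod_{l=1}^k\ \sum_{|\eta|<A_l}\min\Big(2A_l,\frac1{\|\alpha_l\eta\|}\Big).
$$
Here $\|\cdot\|$ is the distance to the nearest integer.

Each factor in the product is at most $4A_l^2$. For the index in (ii), put $q=\lfloor1/|\alpha_l|\rfloor$. Then $\big||\alpha_l|-1/q\big|\leq q^{-2}$ and $R/2\leq q\leq Z^{2l}/R$. The usual estimate bounds that factor by
$$
\ll\ (A_l/q+1)(A_l+q\log q)\ \ll\ A_l^2\,k\LL/R\ \leq\ A_l^2R^{-1/2}.
$$
Our choice of $b$ gives $Z^{k(k+1)(1-1/k)^b}\leq e^2$. The constant in (\ref{vmvt}) and the factor $(2s)^{2k}$ are both $e^{O(s^2)}$. Therefore $|W|^{4s^2}\leq e^{O(s^2)}Z^{8s^2}R^{-1/2}$, and the lemma follows. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{cover}}

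Let $L=\lfloor P^{1/100}\rfloor$. For $h\in{\mathbb Z}^d$, let $S_h(m)$ be the average of $e(h\cdot\gamma(m,q))$ over $1\leq q\leq Q$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{drmota}, we may take
$$
\Delta(m)\ =\ \Big(\frac32\Big)^d\Big(\frac2L+\sum_{0<\|h\|_\infty\leq L}\frac{|S_h(m)|}{\prod_l\max(1,|h_l|)}\Big).
$$
The weights in this sum add up to at most $\LL^d$. By the Cauchy--Schwarz inequality, it therefore suffices to prove, for each such $h$, that
\begin{equation}\label{variance}
\frac1P\sum_{P<m\leq2P}|S_h(m)|^2\ \leq\ \exp(-\lambda^{86-o(1)}).
\end{equation}

Expand the square as an average over pairs $q,q'$. The pairs with $|q-q'|<QP^{-1/(100d)}$ form a proportion $O(P^{-1/(100d)})$, which is acceptable. For any other pair, say with $q>q'$, we have to estimate $\sum_me(f(m))$, where
$$
f(x)\ =\ \sum_{l=1}^dh_l(q^l-q'^{\,l})g_l(x).
$$
Let $l_0$ be the least index with $h_{l_0}\neq0$, and put
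$$
F\ =\ |h_{l_0}|(q^{l_0}-q'^{\,l_0})\,tP^{-l_0}.
$$
Since $q^{l_0}-q'^{\,l_0}\geq(q-q')^{l_0}\geq Q^{l_0}P^{-1/100}$, we see from (\ref{Q}) that $P^{0.09}\leq F\leq P^\lambda$.

Take $k=\lceil60\lambda\rceil$. We have $g_l^{(i)}/i!=\binom{l+i}{i}g_{l+i}$. So by (\ref{size}), in each of the first $k+1$ derivatives of $f$, the terms with $l>l_0$ total at most $L(Q/P)P^{o(1)}=o(1)$ times the term with $l=l_0$. Thus
$$
\frac{|f^{(i)}(x)|}{i!}\ =\ FP^{-i+o(1)}\qquad(1\leq i\leq k+1,\quad P\leq x\leq3P).
$$

We apply Lemma \ref{test} to the Taylor polynomials of $f$, with $Z=\lfloor P^{0.49}\rfloor$ and $R=P^{1/100}$. The Taylor remainder is at most $FP^{-0.02(k+1)+o(1)}\leq1/R$, which gives (i). For (ii), take the least $i\geq1$ with $FP^{-i}\leq P^{-0.05}$; clearly $i\leq k$. If $i=1$, then $FP^{-i}\geq P^{-0.91}$, while $RZ^{-2}\ll P^{-0.97}$. If $i\geq2$, then $FP^{-i}\geq P^{-1.05}$, while $RZ^{-2i}\ll P^{-1.95}$. So (ii) holds.

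The lemma now gives $|\sum_me(f(m))|\leq P\exp(-\lambda^{86-o(1)})$. This proves (\ref{variance}), and with it the proposition.

\subsection{Proof of Proposition \ref{progression}}

\subsubsection{Basic setup}

Let $A(s)\in{\mathbb Z}[s]$ be the polynomial of degree at most $d$ with constant term $\lfloor g(m_0)\rfloor$, whose coefficient of $s^l$ is the integer nearest to $g_l(m_0)q^l$ for $1\leq l\leq d$. Put
$$
u(s)\ =\ g(m_0+qs)-A(s).
$$
For every $l\geq1$, the $l$th Taylor coefficient of $u$ at $0$ is at most $H^{-3l}$ in absolute value. For $l\leq d$ this is the hypothesis. For $l>d$, (\ref{Q}) and (\ref{cauchy}) give the bound $4^lP^{-(l-d)/10}$. This is enough, since $l\leq(d+1)(l-d)$ and $(4H^3)^{d+1}\leq P^{1/10}$.

Re-expanding about an integer $s_0$ with $|s_0|\leq H$, we get $-1\leq u(s_0)\leq2$ and, for $1\leq l\leq d+1$,
\begin{equation}\label{flat}
\frac{|u^{(l)}(s_0)|}{l!}\ \leq\ \sum_{i\geq l}\binom ilH^{i-l}H^{-3i}\ =\ \frac{H^{-3l}}{(1-H^{-2})^{l+1}}\ \leq\ \Big(1+\frac1d\Big)H^{-3l}.
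\end{equation}
The Taylor coefficients of $A$ at $s_0$ are integers. Hence $\gamma(m_0+qs_0,q)\in B'$, which is the first assertion.

Write ${\cal P}=\{m_0+qs:s\in I\}$, where $I\subseteq[-H,H]$. For $s\in I$ and $D<j\leq2D$, the exponents $A(s)-j$ in (\ref{identity}) are distinct integers. They are positive because $A(s)\geq g(3P)-2>2D$. By Lemma \ref{carries}, the second assertion will follow once we show that
\begin{equation}\label{goal}
\Big|\sum_{s\in I}e(\phi(s))\Big|\ \leq\ 2^{-D}H,\qquad\mbox{where}\quad\phi(s)=\sum_{D<j\leq2D}h_j(m_0+qs)^{j+u(s)},
\end{equation}
for every non-zero $(h_j)\in\{-2,\dots,2\}^D$.

\subsubsection{The exponential of a polynomial}

We have upper bounds for the first $d$ coefficients of $u$, but we know nothing more about them. So any given derivative of $\phi$ might vanish. The next lemma will show that $d+1$ consecutive derivatives cannot all be abnormally small.

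\begin{lemma}\label{gap}
Let $\psi$ be a polynomial of degree at most $\delta$ with $\psi(0)=0$, whose largest coefficient has absolute value $1$. Write $e^{\psi(z)}=\sum_lb_lz^l$. Then for every integer $K\geq1$,
$$
\max_{K<l\leq K+\delta}|b_l|\ \geq\ \exp\big(-3(K+\delta)^2\big).
$$
\end{lemma}

\noindent{\bf Proof.} Call the maximum $\beta$, and put $Y=K+\delta$. Split $e^\psi=T+E$, where $T=\sum_{l\leq K}b_lz^l$. Since $(e^\psi)'=\psi'e^\psi$, we have
$$
G\ :=\ z(\psi'T-T')\ =\ z(E'-\psi'E).
$$
The first expression shows that $G$ is a polynomial of degree at most $Y$. The second then shows that its coefficients are at most $2Y^2\beta$ in absolute value.

Let $r=2Ye^Y$, and for a polynomial $f=\sum f_iz^i$ put $|f|_r=\max|f_i|r^i$. Gelfond's inequality \cite[Lemma 1.6.11]{bombieri}, applied after rescaling $z$, gives $|f_1f_2|_r\geq e^{-\deg(f_1f_2)}|f_1|_r|f_2|_r$. As $|z\psi'|_r\geq r$, it follows that $|z\psi'T|_r\geq2Y|T|_r$. On the other hand, $|zT'|_r\leq Y|T|_r$ and $|T|_r\geq b_0=1$. Hence
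$$
Y\ \leq\ |G|_r\ \leq\ 2Y^2\beta r^Y,
$$
and so $\beta\geq(2Y)^{-Y-1}e^{-Y^2}\geq e^{-3Y^2}$. \hfill$\blacksquare$

\subsubsection{Proving (\ref{goal})}

We will apply Lemma \ref{test} with
$$
Z=\lfloor H^{1/3}\rfloor,\qquad R=H^{1/4},\qquad k=\lceil3D\lambda^7\rceil\ll\lambda^{16}.
$$
Fix $s_0\in I$. Write $m=m_0+qs_0$ and $u(s_0+s)=\sum_lu_ls^l$, so that $u_l=g_l(m)q^l$ for $l>d$. Since $u_{d+1}\neq0$, there is a unique $\rho>0$ for which the largest coefficient of
$$
\psi(z)\ =\ (\log m)\sum_{l=1}^{d+1}u_l\rho^lz^l
$$
has absolute value $1$.

By (\ref{flat}) we have $\rho\geq H^2$. By (\ref{size}), applied to $u_{d+1}$, we have $t(q\rho/P)^{d+1}\leq P^{o(1)}$. As $\tau/(d+1)\geq1/6$, this gives
$$
q\rho/P\ \leq\ P^{-1/7}.
$$
In particular $\rho\leq P$. Together with (\ref{cauchy}), the last two bounds also give
$$
\sum_{l\geq d+2}|u_l|\rho^l\ \leq\ \sum_{l\geq d+2}t(4q\rho/P)^l\ \leq\ P^{-1/7+o(1)}.
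$$
So for complex $|z|\leq1$ and $j\leq2D$,
$$
\big(j+u(s_0+\rho z)\big)\log(m+q\rho z)\ =\ (j+u_0)\log m+\psi(z)+O(P^{-1/8}).
$$
Let $j_0$ be the largest index with $h_{j_0}\neq0$, and put $\Phi=h_{j_0}m^{j_0+u_0}$. Then $P^{D-1}\leq|\Phi|\leq P^{2D+3}$, and
$$
\phi(s_0+\rho z)\ =\ \Phi\,e^{\psi(z)}\big(1+O(P^{-1/8})\big)\qquad(|z|\leq1).
$$
On this disc $|e^\psi|\leq e^{d+1}=P^{o(1)}$. By Cauchy's estimate, the Taylor coefficients of $\phi$ at $s_0$ are therefore
\begin{equation}\label{coefficients}
\alpha_l\ =\ \Phi\rho^{-l}\big(b_l+O(P^{-1/9})\big),\qquad\mbox{with }|b_l|\leq e^{d+1},
\end{equation}
where the $b_l$ are as in Lemma \ref{gap}.

For $1\leq z\leq Z^2$ we have $z/\rho\leq H^{-4/3}$. Hence
$$
\sum_{l>k}|\alpha_l|z^l\ \leq\ P^{2D+4}H^{-4k/3}\ \leq\ P^{-D},
$$
which gives condition (i).

For (ii), let $K$ be the least integer with $|\Phi|\rho^{-K}\leq1$. Since $H^2\leq\rho\leq P$, we have $D-1\leq K\leq2D\lambda^7$. Lemma \ref{gap} provides an index $l$ with $K<l\leq K+d+1\leq k$ and
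$$
|b_l|\ \geq\ \exp(-O(\lambda^{32}))\ \geq\ 2/H.
$$
For this index, (\ref{coefficients}) gives
$$
P^{-d-3}\ \leq\ \rho^{-d-2}H^{-1}\ \leq\ |\alpha_l|\ \leq\ 2e^{d+1}\rho^{-1}\ \leq\ 1/R.
$$
Moreover $Z^{2l}/R\geq H^{D/2}\geq P^{\lambda^2/3}\geq P^{d+3}$. Thus (ii) holds.

Lemma \ref{test} now bounds the sum in (\ref{goal}) by
$$
H\exp(-\lambda^{83-64-o(1)})\ \leq\ 2^{-D}H.
$$
This completes the proof of Proposition \ref{progression}.

\section{Proof of Theorem \ref{large}}

Here all the derivatives of the phase are under control, so we can use the sharp form of Vinogradov's estimate. We quote \cite[Theorem 8.25]{iwaniec} in the version given in \cite{mrstt}.

\begin{lemma}\label{vinogradov}
Let $X\geq2$, $F\geq X^4$ and $\alpha\geq1$, with $(\log\alpha)(\log F)^2<10^{-3}(\log X)^3$. Let $f$ be a smooth real function on an interval $I'\subseteq[X,2X]$. Suppose that
$$
\alpha^{-l^3}F\ \leq\ \frac{x^l|f^{(l)}(x)|}{l!}\ \leq\ \alpha^{l^3}F
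$$
for all $x\in I'$ and all $1\leq l\leq10\lceil\log F/\log X\rceil+1$. Then
$$
\sum_{x\in I'}e(f(x))\ \ll\ \alpha X\exp\big(-2^{-18}(\log X)^3/(\log F)^2\big).
$$
\end{lemma}

We may assume that $(\log P)/D^2$ exceeds a large constant, since otherwise Theorem \ref{large} is trivial. Put $X=N/v\geq P^{1/4}$. Apart from $O(1)$ terms, which are acceptable, the multiples of $v$ in $I$ can be written as $m=v(x+x_0)$, where $x_0$ is a fixed integer and $x$ runs through the integers of an interval $I'\subseteq[X,2X]$. Let $f(x)=\sum_jh_jx_j(v(x+x_0))$.

Let $j_0$ be the largest index with $h_{j_0}\neq0$, and put
$$
b=a-j_0,\qquad F=n/M^b,\qquad U=t/\log P\geq8D.
$$
Then $U/4\leq b\leq U$ and $M^{j_0}\leq F\leq M^{j_0+1}$. In particular $F\geq X^4$ and $\log F\ll D\log P$. Also $P/(2U)\leq N\leq P/U$, so throughout $I'$ we have
$$
F/e\ \leq\ n/m^b\ \leq\ F,\qquad \frac1{6U}\ \leq\ \frac{vx}{m}\ \leq\ \frac2U.
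$$

The term $j=j_0$ contributes to $x^lf^{(l)}(x)/l!$ an amount of absolute value
$$
|h_{j_0}|\binom{b+l-1}{l}\Big(\frac{vx}{m}\Big)^l\frac{n}{m^b}.
$$
The binomial coefficient lies between $b^l/l!$ and $b^l$. So this amount lies between $F/(e\cdot24^l\,l!)$ and $2^{l+1}F$. The term $j=j_0-i$ is at most $2((l+1)/P)^i$ times as large. For $l\ll D\leq P^{1/2}$, these ratios sum to $o(1)$.

Lemma \ref{vinogradov} therefore applies with $\alpha=200$. Since $(\log X)^3/(\log F)^2\gg(\log P)/D^2$, Theorem \ref{large} follows.

\end{document}
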